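\documentclass[11pt]{amsart}

\usepackage[margin=2.7cm]{geometry}
\usepackage[parfill]{parskip}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{cor}[theorem]{Corollary}

\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\CP}{\mathbb{C}P^2}
\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cR}{\mathcal{R}}

\title{A fixed point obstruction for symplectic line arrangements}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We obstruct symplectic realizations of combinatorial line arrangements using Brouwer's theorem on periodic points of plane homeomorphisms. We show that none of Reid's cycle geometries can be realized by symplectic spheres in $\CP$. Then we prove that they are the only obstructions when all but two of the lines belong to two pencils, which solves the symplectic realization problem for this class. As a consequence, symplectic realizability is not determined by the multiplicities of an arrangement together with its subarrangements of any bounded size. We do not decide whether the obstruction is stronger than those of the smooth category.
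\end{abstract}

\maketitle

\section{Introduction}

The problem of realizing a combinatorial line arrangement by topological, smooth or symplectic spheres in $\CP$ was posed by Ruberman and Starkston \cite{RS}. They showed that every real pseudoline arrangement has a symplectic realization. Using branched covers and the $G$-signature theorem, they also showed that a projective plane over a finite field has no topological one. Aceto and Golla \cite{AG} extended this to all finite projective planes, and proved analogues of Hirzebruch's inequality \cite{H} under parity assumptions on the multiplicities. Aceto, McCoy and Park \cite{AMP} constrained smooth $(n_k)$-configurations using Donaldson's theorem. These obstructions make no use of the symplectic form. The one we give here does, and it comes from surface dynamics.

For $n\geq 2$, let $\cR_n$ be the arrangement of $2n+3$ lines $\ell$, $a$, $b$ and $x_i,y_i$ ($i\in\Z/n$) whose points of multiplicity at least three are
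\begin{gather*}
P=\{\ell,x_1,\dots,x_n\},\qquad Q=\{\ell,y_1,\dots,y_n\},\qquad R=\{\ell,a,b\},\\
p_i=\{a,x_i,y_i\},\qquad q_i=\{b,x_i,y_{i+1}\}\qquad (i\in \Z/n).
\end{gather*}
In matroid theory these are known as Reid's cycle geometries (see \cite{K}). The arrangement $\cR_2$ is the Fano plane. For a prime $p$, the arrangement $\cR_p$ occurs over fields of characteristic $p$ and over no others.

\begin{theorem}\label{thm:reid}
For every $n\geq 2$, the arrangement $\cR_n$ has no symplectic realization.
\end{theorem}

The case $n=2$ is due to Ruberman and Starkston, and a pseudoholomorphic proof of that case was given by Golla and Starkston \cite{GS}. For large $n$ the arrangement is quite different from a finite plane. It has $n^2-2n$ double points and only $2n+3$ other points, so it satisfies Hirzebruch's inequality by a wide margin.

All lines of $\cR_n$ other than $a$ and $b$ pass through $P$ or $Q$. For arrangements of this shape, Theorem \ref{thm:reid} is the complete answer.

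\begin{theorem}\label{thm:class}
Suppose that a line arrangement has two points such that at most two of its lines pass through neither. Then it has a symplectic realization if and only if it contains no $\cR_n$ as a subarrangement.
\end{theorem}

Write $t_m$ for the number of points of multiplicity $m$. One might hope to characterize symplectic line arrangements by conditions on the numbers $t_m$, such as those of \cite{H,AG}, together with a finite list of forbidden subarrangements, such as the Fano plane. We show that no such characterization exists.

\begin{theorem}\label{thm:local}
For every $N$ there are two line arrangements with the same numbers $t_m$ and the same subarrangements of at most $N$ lines, such that one is realized by real lines and the other has no symplectic realization.
\end{theorem}

These results fall short of answering the question, which goes back to \cite{RS}, of whether some arrangement can be realized smoothly but not symplectically. We do not know whether any $\cR_n$ has a smooth realization. By Theorem \ref{thm:reid}, a single one would settle that question.

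\section{Background: symplectic lines and pseudoholomorphic lines}

A \emph{line arrangement} is a finite set of lines together with a family of subsets of size at least two, called points, such that each pair of lines belongs to exactly one point. Any subset of the lines inherits this structure and is called a \emph{subarrangement}.

A \emph{symplectic realization} in a closed connected symplectic $4$-manifold $(M,\omega)$ assigns to each line an embedded symplectic sphere of square $+1$. We require that any two spheres meet exactly once, transversally and positively, and that two or more spheres have a common point exactly when the corresponding lines do. Unless another manifold is named, $M$ is $\CP$ with the Fubini--Study form. In that case each sphere represents the class $h$ of a complex line.

We impose no complex local model at the intersection points, so we first check that one can be arranged.

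\begin{lemma}\label{l:J}
If an arrangement has a symplectic realization in $(M,\omega)$, then it has one whose spheres are all $J$-holomorphic for some $\omega$-compatible almost complex structure $J$.
\end{lemma}

\begin{proof}
Work in a Darboux chart $(\R^4,\omega_0)$ centered at an intersection point, with the standard metric and complex structure $J_0$. Let $V_1,\dots,V_m$ be the tangent planes of the spheres through the origin. Each sphere is locally the graph over $V_i$ of a function vanishing to second order. Multiply this function by a cutoff which is $0$ for $|v|\leq\delta$ and $1$ for $|v|\geq 2\delta$. The change is $O(\delta)$ in the $C^1$ norm, and the modified graph lies within an angle $O(\delta)$ of $V_i$. For small $\delta$ the spheres therefore remain symplectic and acquire no new intersections. They now agree with the $V_i$ in the ball of radius $\delta$.

An oriented plane $V\subset\R^4$ corresponds to a pair $(v^+,v^-)$ of unit vectors in $\Lambda^+\oplus\Lambda^-$. Two planes $V,W$ meet transversally and positively exactly when $\langle v^+,w^+\rangle>\langle v^-,w^-\rangle$, that is, when
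$$d(v^+,w^+)<d(v^-,w^-)$$
in the spherical metric. Let $e\in\Lambda^+$ be the unit vector determined by $\omega_0$. Then $\omega_0$ is positive on $V$ exactly when $v^+$ lies in the open hemisphere about $e$, and $V$ is a complex line exactly when $v^+=e$.

For $s\in[0,1]$, the map $c_s(\exp_e u)=\exp_e(su)$ does not increase distances on this hemisphere. This is because the hemisphere is convex and $\sin (sr)\leq \sin r$ for $0\leq r\leq\pi/2$. Hence the planes $V_i(s)=(c_s(v_i^+),v_i^-)$ are symplectic and pairwise positively transverse for every $s$. They equal $V_i$ at $s=1$ and are complex at $s=0$.

Choose smooth paths $A_i(s)\in SO(4)$ with $A_i(1)=I$ and $A_i(s)V_i=V_i(s)$. Given $\eta>0$, choose a smooth function $s\colon[0,\delta]\to[0,1]$ which is $0$ near $0$, is $1$ near $\delta$, and satisfies $r|s'(r)|<\eta$. This is possible because $\int_0^\delta dr/r$ diverges. Replace the disk of radius $\delta$ in $V_i$ by its image under
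$$v\mapsto A_i(s(|v|))\,v.$$
This map preserves $|v|$ and has derivative $A_i(s(|v|))+O(\eta)$. For small $\eta$ the new disks are embedded and symplectic. They meet each sphere of radius $r>0$ in disjoint great circles, and they are $J_0$-complex near the origin.

Do this at every intersection point. Extend the local structures $J_0$ along each sphere so as to preserve its tangent bundle and its symplectic normal bundle, and then over the rest of $M$. Both extensions exist because spaces of compatible complex structures are contractible.
\end{proof}

Next we note that the choice of ambient manifold is immaterial. The argument is the blow-down reduction used for symplectic fillings in \cite{St} and \cite{RS}. It relies on two results of McDuff \cite{M}.
\begin{itemize}
\item A closed connected symplectic $4$-manifold containing a symplectic sphere of square $+1$ is a symplectic blow-up of $\CP$, with a multiple of the Fubini--Study form, and the sphere represents $h$.
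\item The class of a symplectic exceptional sphere is represented by a stable genus zero $J$-holomorphic curve for every compatible $J$.
\end{itemize}

\begin{prop}\label{p:blowdown}
An arrangement with a symplectic realization in some $(M,\omega)$ has one in $\CP$.
\end{prop}

\begin{proof}
Apply McDuff's theorem to one of the spheres, obtaining the usual basis $h,e_1,\dots,e_k$ of $H_2(M)$. Any other sphere has class $h-\sum m_ie_i$ and square $1$, so its class is $h$.

By Lemma \ref{l:J} we may assume that the spheres are $J$-holomorphic. Take $J$ generic on their complement, so that each simple $J$-holomorphic sphere in that complement has $c_1\geq 1$ \cite{MS}. Consider a stable curve representing $e_i$. Each of its components pairs non-negatively with $h$, and $e_i\cdot h=0$, so each pairs to zero. By positivity of intersections the curve is disjoint from the realization. Since $c_1(e_i)=1$, it has a single nonconstant component, which is simple. That component is embedded by the adjunction formula.

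These $k$ exceptional spheres are pairwise disjoint because $e_i\cdot e_j=0$ for $i\neq j$. Blowing them down gives a realization in a manifold with $b_2=1$, which is $\CP$ by McDuff's theorem.
\end{proof}

Fix a compatible $J$ on $\CP$, and call a $J$-holomorphic sphere in the class $h$ a \emph{$J$-line}. We will use the following theorem of Gromov \cite{G}; see also \cite{Si}.

\begin{theorem}[Gromov]\label{thm:gromov}
Every $J$-line is embedded. Two distinct points $P,Q$ lie on a unique $J$-line $PQ$, and two distinct $J$-lines meet exactly once, transversally. For each $P$ there is a smooth submersion $\pi_P\colon\CP\setminus\{P\}\to S^2$ whose fibers are the $J$-lines through $P$, with $P$ removed.
\end{theorem}

\section{Perspectivities and fixed points}

By Theorem \ref{thm:gromov}, the $J$-lines make $\CP$ into a topological projective plane in the sense of \cite{Sa}. Studying such a plane through the topology of its perspectivities is a classical method of that subject. It is useful here because a perspectivity is defined on a whole line, and not only at the finitely many points of an arrangement. We will prove Theorem \ref{thm:reid} by applying the following result \cite{B,F} to a composition of two perspectivities.

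\begin{theorem}[Brouwer]\label{thm:brouwer}
An orientation-preserving homeomorphism of $\R^2$ with a periodic point has a fixed point.
\end{theorem}

Let $a\neq b$ be $J$-lines and let $P\neq Q$ be points lying on neither. Define
$$\alpha\colon a\to b,\quad \alpha(z)=Pz\cap b,\qquad\qquad \beta\colon b\to a,\quad \beta(w)=Qw\cap a,$$
and put $f=\beta\circ\alpha$.

\begin{lemma}\label{l:orient}
The map $f$ is an orientation-preserving diffeomorphism of $a$.
\end{lemma}

\begin{proof}
The kernel of $d\pi_P$ is $J$-invariant, so $J$ orients the quotient bundle $T\CP/\ker d\pi_P\cong\pi_P^*TS^2$. Since $\CP\setminus\{P\}$ is connected, this orientation is pulled back from one of the two orientations of $S^2$.

A $J$-line not containing $P$ meets every fiber of $\pi_P$ once and transversally, and its tangent planes are $J$-invariant. The restriction of $\pi_P$ to it is therefore an orientation-preserving diffeomorphism onto $S^2$. Hence $\alpha=(\pi_P|_b)^{-1}\circ\pi_P|_a$ is an orientation-preserving diffeomorphism. The same argument with $\pi_Q$ applies to $\beta$.
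\end{proof}

\begin{lemma}\label{l:fixed}
The fixed points of $f$ are $a\cap b$ and $a\cap PQ$.
\end{lemma}

\begin{proof}
Both points are fixed by the definition of $f$. Conversely, suppose $f(z)=z$ and put $w=\alpha(z)$. If $w=z$, then $z=a\cap b$. If $w\neq z$, then the $J$-lines $Pz$ and $Qw$ both contain the two distinct points $z$ and $w$, so they coincide. This line contains $P$ and $Q$, and therefore $z=a\cap PQ$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:reid}]
Suppose that $\cR_n$ has a symplectic realization. By Lemma \ref{l:J} we may assume that it consists of $J$-lines, and we give the lines and points their combinatorial names. The points $P$ and $Q$ are distinct and lie on neither $a$ nor $b$, so $f$ is defined.

We have $PQ=\ell$ and $a\cap b=a\cap\ell=R$. By Lemma \ref{l:fixed}, $R$ is the only fixed point of $f$. By Lemma \ref{l:orient}, $f$ then restricts to an orientation-preserving homeomorphism of the plane $a\setminus\{R\}$ with no fixed point.

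The $J$-line through $P$ and $p_i$ is $x_i$, so $\alpha(p_i)=q_i$. The $J$-line through $Q$ and $q_i$ is $y_{i+1}$, so $\beta(q_i)=p_{i+1}$. Thus $p_1,\dots,p_n$ is a periodic orbit of $f$ in $a\setminus\{R\}$. This contradicts Theorem \ref{thm:brouwer}.
\end{proof}

\begin{cor}\label{c:any}
An arrangement containing some $\cR_n$ has no symplectic realization in any closed symplectic $4$-manifold.
\end{cor}

\begin{proof}
Discard the other lines, and apply Proposition \ref{p:blowdown} and Theorem \ref{thm:reid}.
\end{proof}

A Latin square defines an arrangement with a line for each row, column and symbol, and one further line $\ell$. Each cell gives a triple point. The row lines, the column lines and the symbol lines form three pencils, whose centers are distinct points of $\ell$.

\begin{cor}\label{c:latin}
The arrangement of a Latin square of order at least two has no symplectic realization.
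\end{cor}

\begin{proof}
Choose two symbols $a$ and $b$. Given a column, find the row in which it contains $a$, and pass to the column in which that row contains $b$. This permutation of the columns has no fixed point, so it has a cycle $y_1,\dots,y_n$ with $n\geq2$. These columns, the rows used to pass between them, and the lines $\ell,a,b$ form a copy of $\cR_n$.
\end{proof}

In a finite projective plane, the lines through three collinear points form such an arrangement. So in the symplectic category a plane of order $q$ is already obstructed by $3q+1$ of its lines, whether or not it is Desarguesian.

\section{Arrangements with two pencils}\label{s:pencils}

We now prove Theorem \ref{thm:class} by reversing the construction of the previous section: we choose the map $f$ first and use its graph as a line.

Let $\cA$ be an arrangement with distinct points $P,Q$ such that at most two lines pass through neither. After adding lines which have only double points, we may assume that there are exactly two such lines, $a$ and $b$. This creates no copy of $\cR_n$, since every line of $\cR_n$ contains a point of multiplicity at least three. Put $R=a\cap b$.

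Call $\cA$ \emph{collinear} if one of its lines contains $P$, $Q$ and $R$. Let $X$ be the set of lines through $P$ that contain neither $Q$ nor $R$. Let $Y$ be the set of lines through $Q$ that contain neither $P$ nor $R$. Apart from $a$, $b$, $X$ and $Y$, the only possible lines of $\cA$ are those joining two of the points $P,Q,R$.

Define a bipartite graph $\Gamma$ on $X\sqcup Y$ as follows. Join $x$ to $y$ by an \emph{$a$-edge} if $a,x,y$ are concurrent, and by a \emph{$b$-edge} if $b,x,y$ are concurrent. Each vertex meets at most one edge of each kind. No pair is joined by both, since $x$ and $y$ would then pass through $R$. Hence each component of $\Gamma$ is a path, possibly a single vertex, or a cycle of length $2m$ with $m\geq 2$, and the two kinds of edges alternate.

\begin{prop}\label{p:realize}
If $\cA$ is collinear and $\Gamma$ has no cycle, then $\cA$ is realized by real lines. If $\cA$ is not collinear, then $\cA$ has a symplectic realization.
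\end{prop}

\begin{proof}
Use affine coordinates $(z,w)$, with $P$ and $Q$ the points at infinity of the vertical and horizontal lines respectively. Let $g$ be an orientation-preserving diffeomorphism of $\C$ which is complex affine outside a compact set. Take $a$ to be the closure of $\{w=z\}$ and $b$ the closure of $\{w=g(z)\}$. Each of these meets every vertical and every horizontal line once and transversally.

Represent $x\in X$ by $\{z=c(x)\}$ and $y\in Y$ by $\{w=c(y)\}$, for a function $c$ which is injective on $X$ and on $Y$. Then $a,x,y$ are concurrent exactly when $c(y)=c(x)$, and $b,x,y$ are concurrent exactly when $c(y)=g(c(x))$.

To choose $c$, form the graph $\Gamma_g$ with two vertices $x_z,y_z$ for each $z\in\C$, with $a$-edges $x_zy_z$ and $b$-edges $x_zy_{g(z)}$. We need to embed $\Gamma$ in $\Gamma_g$ as an induced subgraph, preserving the kinds of vertices and edges. The components of $\Gamma_g$ correspond to the orbits of $g$. An orbit of period $m\geq2$ gives an alternating cycle of length $2m$. An infinite orbit gives a bi-infinite alternating path, which contains every finite alternating path as an induced subgraph. It therefore suffices to assign to the components of $\Gamma$ distinct orbits of the appropriate sizes.

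Suppose first that $\cA$ is collinear and that $\Gamma$ has no cycle. Take $g(z)=z+1$ and use distinct orbits in $\R$. All the lines are real, and $a$ and $b$ meet on the line at infinity, as required.

Now suppose that $\cA$ is not collinear. Number the components of $\Gamma$ by $j=1,\dots,k$.  Choose a smooth function $\theta\colon[0,\infty)\to(0,1)$, constant near $0$ and near $\infty$, such that $\theta(j)=1/m$ if the $j$th component is a cycle of length $2m$, and $\theta(j)$ is irrational if it is a path. Put
$$g(z)=e^{2\pi i\theta(|z|)}z,$$
and assign to the $j$th component the orbit of the point $j\in\C$.

Since $\theta$ never takes an integer value, $a$ and $b$ meet only at the origin, where they are distinct complex lines. In particular they meet the line at infinity at two distinct points, which differ from $P$ and $Q$. Include the lines $\{z=0\}$, $\{w=0\}$ and the line at infinity according as $\cA$ contains the lines $PR$, $QR$ and $PQ$. This gives smooth spheres with the incidences of $\cA$, all of them complex except possibly $b$.

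It remains to make $b$ symplectic, which we do by flattening it, as in the treatment of pseudolines in \cite{RS}. Apply the projective transformation $(z,w)\mapsto(z,\varepsilon w)$ to all the spheres. Over the complement of a fixed disk in the $z$-plane, the graph of $\varepsilon g$ is part of a complex line. Over that disk it converges in $C^1$ to $\{w=0\}$ as $\varepsilon\to0$. Hence it is symplectic for small $\varepsilon$. It meets the line at infinity once and positively, so it represents $h$. Its single transverse intersection with each other sphere is therefore positive.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:class}]
If $\cA$ contains some $\cR_n$, then it has no realization by Theorem \ref{thm:reid}. Suppose that it contains none. If $\cA$ is collinear, a cycle of length $2m$ in $\Gamma$ would form a copy of $\cR_m$ together with $a$, $b$ and the line $PQ$. So $\Gamma$ has no cycle in that case, and Proposition \ref{p:realize} applies in both cases.
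\end{proof}

\begin{remark}
Many of these realizations have no complex counterpart. For complex lines the map $f$ is a M\"obius transformation, so all of its periodic orbits other than the fixed points have the same length. A non-collinear arrangement whose graph has cycles of two different lengths is therefore symplectic but not complex.
\end{remark}

\section{An infinite family of minimal obstructions}

In this section we show that the obstruction cannot be detected on small pieces of an arrangement, or by counting its points.

\begin{prop}
Every proper subarrangement of $\cR_n$ has a symplectic realization.
\end{prop}

\begin{proof}
It suffices to delete one line. Deleting some $x_i$ or $y_i$ leaves a collinear arrangement whose graph is a path. Deleting $\ell$ leaves a non-collinear arrangement. So does deleting $a$ or $b$ and adding a line with only double points in its place. In each case Proposition \ref{p:realize} applies.
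\end{proof}

Any graph $\Gamma$ of the kind considered in Section \ref{s:pencils}, with $X$ and $Y$ nonempty, determines a collinear arrangement $\cA(\Gamma)$. Its lines are $\ell,a,b$ and the vertices of $\Gamma$. Its points are $\{\ell\}\cup X$, $\{\ell\}\cup Y$, $\{\ell,a,b\}$, one triple point for each edge, and double points for all remaining pairs. Theorem \ref{thm:local} follows from the next, more explicit, statement.

\begin{theorem}
Given $N\geq 1$, put $n=2N$. Let $\Gamma_1$ be an alternating path with $4n$ vertices. Let $\Gamma_2$ be the disjoint union of an alternating path and an alternating cycle, each with $2n$ vertices. Then $\cA=\cA(\Gamma_1)$ and $\cB=\cA(\Gamma_2)$ have the following properties.
\begin{enumerate}
\item They have the same number of lines, and $t_m(\cA)=t_m(\cB)$ for all $m$.
\item An arrangement of at most $N$ lines is a subarrangement of $\cA$ if and only if it is a subarrangement of $\cB$.
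\item $\cA$ is realized by real lines, while $\cB$ has no symplectic realization in any closed symplectic $4$-manifold.
\end{enumerate}
\end{theorem}

\begin{proof}
Both graphs have $2n$ vertices of each kind and $4n-1$ edges. So both arrangements have $4n+3$ lines, two points of multiplicity $2n+1$, and $4n$ triple points. All other points are double, and their number is determined by the identity $\sum_m\binom m2t_m=\binom{4n+3}2$. This proves (1).

For (2) we use the local similarity of a long path to a path together with a cycle, which is familiar from graph reconstruction \cite{SW}. A subarrangement is determined by the subset of $\{\ell,a,b\}$ that it contains and by the subgraph induced on its other lines, with the kinds of vertices and edges recorded. The cycle in $\Gamma_2$ has $4N$ vertices. Thus in either graph an induced subgraph with at most $N$ vertices is a disjoint union of alternating paths.

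Conversely, every such union is an induced subgraph of any alternating path with at least $3N$ vertices. Indeed, the pattern along an alternating path has period two, so any $j+1$ consecutive vertices contain a copy of any given alternating path with $j$ vertices. Leaving one more vertex as a gap, a component with $j$ vertices uses at most $j+2\leq 3j$ vertices. Both $\Gamma_1$ and $\Gamma_2$ have a path component with at least $4N$ vertices, which proves (2).

Finally, $\cA$ is realized by real lines by Proposition \ref{p:realize}. The arrangement $\cB$ contains $\cR_n$, so Corollary \ref{c:any} proves the rest of (3).
\end{proof}

\begin{remark}
Suppose that a contact $3$-manifold is the concave boundary of a compact symplectic neighborhood of spheres of square $+1$ meeting according to $\cR_n$. Gluing a strong filling to this neighborhood would contradict Corollary \ref{c:any}. So the argument of \cite{RS} for obstructing strong fillability applies to these configurations.
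\end{remark}

\begin{remark}
The proof of Theorem \ref{thm:reid} uses every $J$-line through $P$ and $Q$. A smooth realization need not extend to such pencils, and we have no substitute for them. Whether $\cR_n$ can be realized smoothly, or topologically, for some $n\geq3$ is left open.
\end{remark}

\begin{thebibliography}{AMP}

\bibitem[AG]{AG} P. Aceto and M. Golla, \emph{Topological line arrangements with high multiplicities}, arXiv:2607.09398.

\bibitem[AMP]{AMP} P. Aceto, D. McCoy and J. Park, \emph{Smooth realizations of line configurations}, arXiv:2607.09439.

\bibitem[B]{B} L. E. J. Brouwer, \emph{Beweis des ebenen Translationssatzes}, Math. Ann. \textbf{72} (1912), 37--54.

\bibitem[F]{F} J. Franks, \emph{A new proof of the Brouwer plane translation theorem}, Ergodic Theory Dynam. Systems \textbf{12} (1992), 217--226.

\bibitem[GS]{GS} M. Golla and L. Starkston, \emph{The symplectic isotopy problem for rational cuspidal curves}, Compos. Math. \textbf{158} (2022), 1595--1682.

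\bibitem[G]{G} M. Gromov, \emph{Pseudo holomorphic curves in symplectic manifolds}, Invent. Math. \textbf{82} (1985), 307--347.

\bibitem[H]{H} F. Hirzebruch, \emph{Arrangements of lines and algebraic surfaces}, in Arithmetic and Geometry, Vol. II, Progr. Math. 36, Birkh\"auser, 1983, 113--140.

\bibitem[K]{K} J. P. S. Kung, \emph{Extremal matroid theory}, in Graph Structure Theory, Contemp. Math. 147, Amer. Math. Soc., 1993, 21--61.

\bibitem[M]{M} D. McDuff, \emph{The structure of rational and ruled symplectic $4$-manifolds}, J. Amer. Math. Soc. \textbf{3} (1990), 679--712.

\bibitem[MS]{MS} D. McDuff and D. Salamon, \emph{$J$-holomorphic Curves and Symplectic Topology}, second edition, Amer. Math. Soc. Colloq. Publ. 52, 2012.

\bibitem[RS]{RS} D. Ruberman and L. Starkston, \emph{Topological realizations of line arrangements}, Int. Math. Res. Not. IMRN (2019), arXiv:1606.01776.

\bibitem[Sa]{Sa} H. Salzmann, D. Betten, T. Grundh\"ofer, H. H\"ahl, R. L\"owen and M. Stroppel, \emph{Compact Projective Planes}, de Gruyter, 1995.

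\bibitem[Si]{Si} J.-C. Sikorav, \emph{Dual elliptic planes}, in Actes des Journ\'ees Math\'ematiques \`a la M\'emoire de Jean Leray, S\'emin. Congr. 9, Soc. Math. France, 2004.

\bibitem[SW]{SW} H. Spinoza and D. B. West, \emph{Reconstruction from the deck of $k$-vertex induced subgraphs}, J. Graph Theory \textbf{90} (2019), 497--522.

\bibitem[St]{St} L. Starkston, \emph{Comparing star surgery to rational blow-down}, arXiv:1407.3293.

\end{thebibliography}

\end{document}
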